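\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvr}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\CC}{\mathsf C}
\newcommand{\SN}{\mathsf S}

\title{Dimension reduction for curved nematic thin films: the optimal range of elastic constants for anchoring of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

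\begin{document}
\maketitle

\begin{abstract}
We study the three-constant Landau-de Gennes energy of a nematic film around a fixed surface as the thickness $\e$ tends to zero. Golovaty, Montero and Sternberg found the $\Gamma$-limit when the elastic energy density is positive definite and the anchoring coefficients are bounded. We remove both hypotheses. For every scaling of the two anchoring coefficients, strong anchoring included, we find the exact set of elastic constants for which $\Gamma$-convergence holds together with compactness. This set is open and convex, does not depend on the surface, and is always strictly larger than the set on which the density is positive definite. On its boundary compactness is lost, and outside its closure the infimum of the energy tends to $-\infty$. Anchoring of order $1/\e$ or larger changes the elastic constants of the limiting energy. We give explicit formulas for this energy and for the optimal set.
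\end{abstract}

\section{Introduction}
In this paper we determine when the Landau-de Gennes model of a thin nematic film reduces to a model on a surface. The elastic energy density has two dimensionless constants $M_2$ and $M_3$, and the anchoring on the two faces of the film has two coefficients $\alpha$ and $\gamma$. The first of these penalizes deviations of the normal component of the $Q$-tensor from a given value. The second vanishes from the energy when the normal is an eigenvector of $Q$.

The rigorous theory is due to Golovaty, Montero and Sternberg, who treated planar films in \cite{GMS1} and curved films in \cite{GMS2}. Theorem 3.1 of \cite{GMS2} gives $\Gamma$-convergence and compactness as the thickness $\e$ vanishes, for $\alpha=\alpha_0+\e\alpha_1$ and $\gamma=\gamma_0+\e\gamma_1$, provided that
\begin{equation}\label{longa}
-1<M_3<2,\qquad M_2>-\frac35-\frac{M_3}{10}.
\end{equation}
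These inequalities say that the elastic density is positive definite \cite{Longa,DG}. Novack \cite{Novack} studied the one-constant model when the nematic correlation length vanishes as well. Recently Chakrabortty \cite{Chak} combined dimension reduction with homogenization for planar films, with a pointwise coercive elastic tensor and anchoring of order $\e^p$, $p\ge0$. Surface energies have also been derived by asymptotic expansion \cite{NV,Nitschke}, in \cite{Nitschke} under strong anchoring.

Condition \eqref{longa} is not needed in every boundary value problem. With Dirichlet data on the whole boundary it can be replaced by $M_2+M_3>-\frac32$, because the $M_2$- and $M_3$-terms differ by a null Lagrangian \cite[Lemmas 1.1, 1.2]{KRSZ}. In a film the null Lagrangian acts on the two faces, where it competes with the anchoring. We settle this competition for all $(M_2,M_3)\in\R^2$ and all $\alpha,\gamma\in[0,\infty]$, with arbitrary dependence on $\e$. For example, in the anchoring regime of \cite{GMS2} the conclusion of their theorem holds \emph{if and only if}
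\begin{equation}\label{sharp}
-1<M_3<2,\qquad M_2>-\frac{(3-M_3)(2+M_3)}{7-M_3}.
\end{equation}
When $M_3=0$, this replaces $M_2>-\frac35$ by $M_2>-\frac67$. At the other extreme, when $\gamma=\infty$, the necessary and sufficient condition is $M_2+M_3>-\frac32$.

Several of the ideas we use have earlier sources. The linear corrector in the normal variable and the minimization over it are taken from \cite{GMS2} and are familiar from membrane theory \cite{LDR}. Freezing coefficients and taking a tangential Fourier transform is the classical route to G\aa rding's inequality; for its role in stability at a free boundary see \cite{BM,SS}. In director theory it is known that a saddle-splay constant violating Ericksen's inequalities can produce periodic patterns in a layer \cite{BP}. What we add is a G\aa rding inequality for the curved film that is uniform in the thickness and the anchoring and has the sharp constant, a proof of $\Gamma$-convergence that does not use convexity of the density, and the explicit solution of the stability problem for $Q$-tensors.

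In Section \ref{s:model} we state the problem and introduce a stability constant $\theta$ for a flat slab. In Section \ref{s:conv} we prove that the sign of $\theta$ decides the thin film limit, cf.\ Theorem \ref{t:main}. Section \ref{s:f0} contains the formula for the limiting energy. In Section \ref{s:range} we compute the sign of $\theta$ in all regimes. Specializing in Section \ref{s:regimes}, we reduce the answer to algebraic inequalities whenever neither anchoring coefficient is of the critical order $1/\e$. The estimates in local coordinates are proved in the appendix.

\section{Statement of the problem}\label{s:model}
\subsection{The $Q$-tensor and the geometry of the domain}
The state of the nematic is a field $Q$ with values in the space $\A$ of symmetric traceless $3\times3$ matrices. Let $\M\subset\R^3$ be a compact oriented embedded $C^2$ surface, with or without boundary. Let $\nu$ be its unit normal and $P=I-\nu\otimes\nu$. For small $\e>0$ the film and its faces are
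\[
\Omega_\e=\{x+\e t\nu(x):x\in\M,\ |t|<1\},\qquad \M_{\pm\e}=\{x\pm\e\nu(x):x\in\M\}.
\]
We write
\[
Q_\nu:=Q\nu\cdot\nu,\qquad Q_\tau:=PQ\nu .
\]

\subsection{Landau-de Gennes model}
We use the dimensionless model of \cite{GMS2}. For a gradient $D$ with components $D_{ijl}=\partial_lQ_{ij}$, and with summation over repeated indices, let
\[
f_e(D)=\tfrac12\left(D_{ijl}D_{ijl}+M_2D_{ijj}D_{ill}+M_3D_{ijl}D_{ilj}\right).
\]
This form is invariant under simultaneous rotation of the three indices. We put
\[
M:=(M_2,M_3),\qquad \zeta:=M_2+M_3.
\]
The potential is $f_{LdG}(Q)=2A\tr Q^2+\frac43B\tr Q^3+(\tr Q^2)^2+\mathrm{const}$, where the constant makes $f_{LdG}\geq0$. The anchoring density is
\[
f_s^\e(Q)=\alpha_\e(Q_\nu-\beta)^2+\gamma_\e|Q_\tau|^2,\qquad \alpha_\e,\gamma_\e\in[0,\infty],\quad\beta\in\R .
\]
Throughout, $\infty\cdot0=0$, so an infinite coefficient imposes a constraint (strong anchoring). For fixed $\delta>0$ the energy is
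\begin{equation}\label{Fe}
F_\e[Q]=\frac1\e\int_{\Omega_\e}\Big(f_e(\nabla Q)+\frac1{\delta^2}f_{LdG}(Q)\Big)dV+\frac1\e\int_{\M_\e\cup\M_{-\e}}f_s^\e(Q)\,d\mathcal H^2 .
\end{equation}
If $\partial\M\ne\emptyset$, we prescribe $Q(x+\e t\nu(x))=g(x)$ for $x\in\partial\M$, where $g\in H^{1/2}(\partial\M;\A)$.

\subsection{Anchoring regimes}\label{s:anch}
Set $a_\e=\e\alpha_\e$ and $c_\e=\e\gamma_\e$. We suppose that each of $\alpha_\e$, $\gamma_\e$ is either always finite or always infinite, and that the limits
\[
\alpha_1=\lim_{\e\to0}\frac{\alpha_\e}\e,\qquad\gamma_1=\lim_{\e\to0}\frac{\gamma_\e}\e,\qquad a=\lim_{\e\to0}a_\e,\qquad c=\lim_{\e\to0}c_\e
\]
exist in $[0,\infty]$. Every sequence $\e\to0$ has a subsequence with these properties, so no generality is lost. The regime of \cite{GMS2} has $a=c=0$.

It turns out that very large and infinite coefficients must be distinguished. We write $a=\infty^-$ if $a_\e\to\infty$ through finite values, and we reserve $a=\infty$ for $\alpha_\e\equiv\infty$. The same convention applies to $c$. When $\infty^-$ appears as a coefficient in an energy density, it is read as $\infty$.

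\subsection{$Q$-tensors on a fixed domain}
We identify a field on $\Omega_\e$ with the field $(x,t)\mapsto Q(x+\e t\nu(x))$ on $\Sigma:=\M\times(-1,1)$. We denote by $Q^\pm$ its traces at $t=\pm1$ and by $\|\cdot\|$ the norm of $L^2(\Sigma)$. The admissible class is
\[
\mathcal C_g=\{Q\in H^1(\Sigma;\A):Q=g\text{ on }\partial\M\times(-1,1)\},
\]
and $\mathcal C_0$ is the same class with $g=0$. Let
\[
\nabla_\e Q:=\nabla_\M Q+\frac1\e\,\partial_tQ\otimes\nu,\qquad\Phi:=(I+\e t\nabla_\M\nu)^{-1},\qquad J:=\det\Phi^{-1}.
\]
Then $\Phi\nu=\nu$, and the gradient in $\Omega_\e$ is $(\nabla_\e Q)\Phi$. The volume element is $\e J\,d\mathcal H^2dt$, and the area elements of the faces are $J(x,\pm1)\,d\mathcal H^2$. Replacing $\Phi$ by $I$ and $J$ by $1$ gives
\[
\tilde F_\e[Q]:=\int_\Sigma f_e(\nabla_\e Q)+\mathcal S_\e[Q]+\mathcal P[Q],\qquad
\mathcal S_\e[Q]:=\frac1\e\sum_\pm\int_\M f_s^\e(Q^\pm),\quad\mathcal P[Q]:=\frac1{\delta^2}\int_\Sigma f_{LdG}(Q).
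\]
Since the integrands of $\mathcal S_\e$ and $\mathcal P$ are nonnegative, we have, uniformly in $Q$,
\begin{equation}\label{compare}
F_\e[Q]=(1+O(\e))\,\tilde F_\e[Q]+O(\e)\|\nabla_\e Q\|^2 .
\end{equation}
The quadratic form associated with the elastic and anchoring terms is
\[
\B_\e[W]:=\int_\Sigma f_e(\nabla_\e W)+\frac1{\e^2}\sum_\pm\int_\M\Big(a_\e(W_\nu^\pm)^2+c_\e|W_\tau^\pm|^2\Big).
\]

\subsection{The flat slab}
Extend $f_e$ to complex gradients by $f_e(D_1+iD_2)=f_e(D_1)+f_e(D_2)$. A \emph{mode} is a pair $(k,q)$ with $k>0$ and $q\in H^1((-1,1);\A+i\A)$. It represents the field $q(x_3)e^{ikx_1}$ in the slab $|x_3|<1$. For $a,c\in[0,\infty]$ let
\begin{align*}
E_k[q]&:=\int_{-1}^1f_e(ikq\otimes e_1+q'\otimes e_3)\,dt+\sum_{t=\pm1}\Big(a|q_{33}|^2+c\big(|q_{13}|^2+|q_{23}|^2\big)\Big),\\
N_k[q]&:=\int_{-1}^1\big(k^2|q|^2+|q'|^2\big)dt .
\end{align*}
We call a mode \emph{normalized} if $N_k[q]=1$, and we define
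\begin{equation}\label{theta}
\theta(a,c):=\inf\{E_k[q]:(k,q)\text{ is a normalized mode}\}.
\end{equation}
If one or both arguments equal $\infty^-$, we define $\theta$ as the supremum over finite values of those arguments. Finally,
\[
\RR(a,c):=\{M\in\R^2:\theta(a,c)>0\}.
\]

\begin{lemma}\label{l:theta}
\begin{enumerate}[(a)]
\item $\theta$ is nondecreasing in $a$ and $c$, and $-C\le\theta\le\frac12+\frac\zeta3$. The set $\RR(a,c)$ is open and convex. Its closure is $\{\theta\ge0\}$, and it is the interior of this closure.
\item For small $k_0>0$, restricting \eqref{theta} to $k\ge k_0$ raises the infimum by at most $Ck_0$.
\item In the setting of Section \ref{s:anch}, $\theta(a_\e,c_\e)\to\theta(a,c)$.
\end{enumerate}
Here $C$ depends only on $M$.
\end{lemma}

\begin{proof}
(a) Monotonicity and the lower bound are clear. For the upper bound, normalize
\begin{equation}\label{LHmode}
q(t)=(1-t^2)\big(e_1\otimes e_1-\tfrac13I\big)
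\end{equation}
and let $k\to\infty$; then $E_k[q]\to\frac12+\frac\zeta3$. On normalized modes of finite energy, $E_k[q]$ is affine in $M$ with bounded slope. Hence $\theta$ is concave and Lipschitz in $M$, and these properties pass to monotone limits. Since $\theta\ge\frac12$ at $M=0$, the statements about $\RR$ follow.

(b) Let $(k,q)$ be normalized, with $k<k_0$ and $E_k[q]\le\theta+1$. Put $\bar q=\frac12(q(1)+q(-1))$ and $\tilde q=q-(1-k/k_0)\bar q$. Then $\tilde q'=q'$, and $k_0\tilde q-kq=(k_0-k)(q-\bar q)$ is $O(k_0)$ in $L^2$. The boundary terms do not increase, because
\[
|z_+|^2+|z_-|^2=\tfrac12|z_++z_-|^2+\tfrac12|z_+-z_-|^2 .
\]
Thus $N_{k_0}[\tilde q]=1+O(k_0)$ and $E_{k_0}[\tilde q]\le E_k[q]+Ck_0$.

(c) Normalized modes with $k\ge k_0$ are bounded in $L^\infty$ by a constant $C(k_0)$. By (b), for finite $a,a'$ and any $c$,
\[
|\theta(a,c)-\theta(a',c)|\le Ck_0+2C(k_0)^2|a-a'| .
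\]
So $\theta$ is uniformly continuous in $a\in[0,\infty)$, uniformly in $c$. The same is true with the roles of $a$ and $c$ exchanged. Together with monotonicity this proves (c).
\end{proof}

\section{$\Gamma$-convergence to a surface energy defined on $\M$}\label{s:conv}
Let $H_g$ be the set of all $Q\in\mathcal C_g$ that do not depend on $t$ and satisfy
\[
Q_\nu=\beta\ \text{ if }\alpha_1=\infty,\qquad Q_\tau=0\ \text{ if }\gamma_1=\infty .
\]
As in \cite{GMS2}, we assume that $H_g\neq\emptyset$. This is automatic if $\M$ is closed.

For $G\in\A$ we have $f_e(G\otimes\nu)=\frac12|G|^2+\frac\zeta2|G\nu|^2$ and $|G\nu|^2\le\frac23|G|^2$. So if $\zeta>-\frac32$, there is $b_0>0$ such that
\begin{equation}\label{normal}
f_e(D+G\otimes\nu)\ge b_0|G|^2-C|D|^2\quad\text{for all }D\text{ and }G .
\end{equation}
In that case we define
\begin{equation}\label{fe0}
f_e^0(\nabla_\M Q,\nu):=\min_{G\in\A}\Big\{f_e(\nabla_\M Q+G\otimes\nu)+aG_\nu^2+c|G_\tau|^2\Big\},
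\end{equation}
and we denote the unique minimizer by $\bar G$. For $Q\in H_g$ we set
\begin{equation}\label{F0}
F_0[Q]:=2\int_\M\Big\{f_e^0(\nabla_\M Q,\nu)+\frac1{\delta^2}f_{LdG}(Q)+\alpha_1(Q_\nu-\beta)^2+\gamma_1|Q_\tau|^2\Big\}d\mathcal H^2,
\end{equation}
and we set $F_0=+\infty$ on $\mathcal C_g\setminus H_g$. For $a=c=0$ this is the functional of \cite{GMS2}, except that we keep the factor $2$ in the bulk terms that comes from integrating over $t\in(-1,1)$. We understand $\Gamma$-convergence in the sequential sense, with respect to weak convergence in $H^1(\Sigma;\A)$.

\begin{theorem}\label{t:main}
Let $M\in\R^2$, let the anchoring coefficients be as in Section \ref{s:anch}, and let $H_g\ne\emptyset$. Write $\RR=\RR(a,c)$.
\begin{enumerate}[(i)]
\item If $M\in\overline\RR$ and $\zeta>-\frac32$, in particular if $M\in\RR$, then $F_\e$ $\Gamma$-converges to $F_0$.
\item Let $M\in\RR$. Every sequence with $\sup F_\e[Q_\e]<\infty$ has a subsequence that converges weakly to an element of $H_g$. If $Q_\e\wto Q$ and $F_\e[Q_\e]\to F_0[Q]<\infty$, then
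\begin{equation}\label{strong}
\nabla_\e Q_\e\to\nabla_\M Q+\bar G\otimes\nu\quad\text{strongly in }L^2(\Sigma).
\end{equation}
For small $\e$ the energy $F_\e$ has minimizers, and $\min F_\e\to\min F_0$. Along a subsequence, minimizers converge to a minimizer of $F_0$, and \eqref{strong} holds.
\item If $M\notin\RR$, there are $Q_\e\in\mathcal C_g$ with $\sup F_\e[Q_\e]<\infty$ and $\|\nabla_\M Q_\e\|\to\infty$.
\item If $M\notin\overline\RR$, then $\inf F_\e\le-b\e^{-4}$ for some $b>0$ and all small $\e$. Moreover, for every $Q\in H_g$ and $L>0$ there are $Q_\e\wto Q$ with $\limsup F_\e[Q_\e]\le-L$.
\item If $\zeta=-\frac32$, there is $Q\in\mathcal C_g$ with $\partial_tQ\not\equiv0$ and $\sup F_\e[Q]<\infty$.
\end{enumerate}
\end{theorem}

By Lemma \ref{l:theta}(a), $\zeta\geq-\frac32$ on $\overline\RR$. So the cases (i), (iv) and (v) cover the whole plane, and a finite surface energy arises as the $\Gamma$-limit exactly in case (i). Compactness holds exactly when $M\in\RR$. The set $\RR$ is computed in Theorems \ref{t:range} and \ref{t:table}.

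The proof uses two lemmas, which say that $\theta$ is the sharp constant in G\aa rding's inequality on the curved film. They are proved in the appendix.

\begin{lemma}\label{l:garding}
For every $\eta>0$ there is $C_\eta$, independent of $\e$, $a_\e$ and $c_\e$, such that
\[
\B_\e[W]\ge\big(\theta(a_\e,c_\e)-\eta\big)\|\nabla_\e W\|^2-C_\eta\|W\|^2\qquad\text{for all }W\in\mathcal C_0 .
\]
\end{lemma}

\begin{lemma}\label{l:test}
Let $(k_\e,q_\e)$ be normalized modes with $\inf k_\e>0$ and $E_{k_\e}[q_\e]\le1$, where $E_{k_\e}$ is taken with the coefficients $a_\e,c_\e$. For every $\eta>0$ there are $W_\e\in\mathcal C_0$ with $\|W_\e\|_{L^\infty}=O(\e)$ such that, for small $\e$, the numbers
\[
\B_\e[W_\e],\qquad\|\nabla_\e W_\e\|^2,\qquad\|\nabla_\M W_\e\|^2
\]
differ by at most $\eta$ from $E_{k_\e}[q_\e]$, $1$ and $k_\e^2\int|q_\e|^2$, respectively.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
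Write $\theta=\theta(a,c)$, and recall that $\theta(a_\e,c_\e)\to\theta$. If $R$ and $R+W$ both have finite energy, then
\begin{equation}\label{expand}
\tilde F_\e[R+W]=\tilde F_\e[R]+\mathcal L_\e[R;W]+\B_\e[W]+\mathcal P[R+W]-\mathcal P[R],
\end{equation}
where
\[
\mathcal L_\e[R;W]=\int_\Sigma f_e'(\nabla_\e R)\cdot\nabla_\e W+\frac2\e\sum_\pm\int_\M\Big(\alpha_\e(R_\nu^\pm-\beta)W_\nu^\pm+\gamma_\e R_\tau^\pm\cdot W_\tau^\pm\Big).
\]
We shall use the compactness of the embedding $H^1(\Sigma)\subset L^4(\Sigma)$ and of the trace maps into $L^2(\M)$. In particular, $\mathcal P$ is weakly continuous.

\medskip\noindent\emph{Step 1. Recovery sequences.}
Let $\zeta>-\frac32$ and $Q\in H_g$. Let $\mathcal G$ be the closed subspace of those $G\in L^2(\M;\A)$ for which $G_\nu=0$ if $a_\e\to\infty$, and $G_\tau=0$ if $c_\e\to\infty$. On $\mathcal G$ consider the continuous quadratic functional
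\[
\mathcal I[G]=2\int_\M\Big\{f_e(\nabla_\M Q+G\otimes\nu)+aG_\nu^2+c|G_\tau|^2\Big\}.
\]
Its minimizer is $\bar G$, so $\mathcal I'[\bar G]=0$. The pointwise projection onto the subspace that defines $\mathcal G$ is $C^1$ in $x$. Therefore the $C^1$ fields in $\mathcal G$ with compact support in $\M\setminus\partial\M$ are dense in $\mathcal G$.

For such a field $G$, put $R_\e=Q+\e tG\in\mathcal C_g$. Then $\nabla_\e R_\e\to\nabla_\M Q+G\otimes\nu$ in $L^2$, and
\[
\mathcal S_\e[R_\e]=2\int_\M\Big\{\frac{\alpha_\e}\e(Q_\nu-\beta)^2+\frac{\gamma_\e}\e|Q_\tau|^2+a_\e G_\nu^2+c_\e|G_\tau|^2\Big\}.
\]
Each coefficient that does not stay bounded multiplies a term that vanishes identically. Hence
\begin{equation}\label{recov}
\lim F_\e[R_\e]=\lim\tilde F_\e[R_\e]=F_0[Q]+\mathcal I[G]-\mathcal I[\bar G].
\end{equation}
Letting $G\to\bar G$ slowly as $\e\to0$ gives a recovery sequence that converges strongly in $H^1(\Sigma)$. No smoothing of $Q$ is needed.

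\medskip\noindent\emph{Step 2. The lower bound.}
Let $\theta\ge0$ and $\zeta>-\frac32$, and let $Q_\e\wto Q$. We may pass to a subsequence that realizes $\liminf F_\e[Q_\e]$ and assume that $F_\e[Q_\e]\le C$. Since $\|\nabla_\M Q_\e\|$ is bounded, \eqref{compare} and \eqref{normal} give
\[
\|\nabla_\e Q_\e\|^2+\mathcal S_\e[Q_\e]\le C .
\]
It follows that $Q\in H_g$ and $F_\e[Q_\e]-\tilde F_\e[Q_\e]\to0$. Along a further subsequence, $\e^{-1}\partial_tQ_\e\wto Z$ in $L^2(\Sigma)$. Then
\[
Z_\e:=\frac{Q_\e^+-Q_\e^-}{2\e}\wto\bar Z:=\frac12\int_{-1}^1Z\,dt\quad\text{in }L^2(\M).
\]
Moreover $2\int_\M\big(a_\e(Z_\e)_\nu^2+c_\e|(Z_\e)_\tau|^2\big)\le\mathcal S_\e[Q_\e]\le C$, so $\bar Z\in\mathcal G$.

Take $G$ and $R_\e$ as in Step 1 and put $W_\e=Q_\e-R_\e\in\mathcal C_0$. Then $W_\e\wto0$ in $H^1(\Sigma)$ and $\nabla_\e W_\e\wto(Z-G)\otimes\nu$ in $L^2$. The bulk part of $\mathcal L_\e[R_\e;W_\e]$ therefore tends to
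\[
2\int_\M f_e'(\nabla_\M Q+G\otimes\nu)\cdot\big((\bar Z-G)\otimes\nu\big).
\]
The part that contains $\alpha_\e$ equals
\[
\frac{2\alpha_\e}\e\int_\M(Q_\nu-\beta)(W_\e^++W_\e^-)_\nu+4a_\e\int_\M G_\nu(Z_\e-G)_\nu .
\]
The first term vanishes if $\alpha_1=\infty$, and otherwise tends to zero because $W^\pm_\e\to0$ in $L^2(\M)$. The second vanishes if $a_\e\to\infty$, and otherwise tends to $4a\int G_\nu(\bar Z-G)_\nu$. The part that contains $\gamma_\e$ is treated in the same way. Thus $\mathcal L_\e[R_\e;W_\e]\to\mathcal I'[G](\bar Z-G)$.

Since $\|\nabla_\e W_\e\|$ is bounded and $\|W_\e\|\to0$, Lemma \ref{l:garding} with arbitrary $\eta$ gives $\B_\e[W_\e]\ge\theta\|\nabla_\e W_\e\|^2-o(1)$. By \eqref{expand} and \eqref{recov},
\begin{equation}\label{lower}
\lim F_\e[Q_\e]\ge F_0[Q]+\rho(G)+\theta\limsup\|\nabla_\e Q_\e-\nabla_\M Q-G\otimes\nu\|^2,
\end{equation}
where
\[
\rho(G)=\mathcal I[G]-\mathcal I[\bar G]+\mathcal I'[G](\bar Z-G).
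\]
As $G\to\bar G$ in $\mathcal G$, we have $\rho(G)\to0$. This proves the lower bound. For $Q\notin H_g$ it also shows that the constant sequence is a recovery sequence, so (i) is proved. When $\theta>0$ and $F_\e[Q_\e]\to F_0[Q]<\infty$, inequality \eqref{lower} applies along a subsequence of any subsequence, and it gives \eqref{strong}.

\medskip\noindent\emph{Step 3. Compactness.}
Let $\theta>0$, and fix $Q^*\in H_g$. Then $\tilde F_\e[Q^*]$ is bounded. In $\mathcal L_\e[Q^*;W]$ each boundary term either vanishes or has a bounded coefficient, so
\[
|\mathcal L_\e[Q^*;W]|\le C(\|\nabla_\e W\|+\|W\|).
\]
The potential grows like $|Q|^4$, so it absorbs the term $C_\eta\|W\|^2$ of Lemma \ref{l:garding}. From \eqref{expand} and \eqref{compare} we obtain, for small $\e$,
\[
F_\e[Q^*+W]\ge\frac\theta2\|\nabla_\e W\|^2+\|W\|^2-C\qquad\text{for all }W\in\mathcal C_0 .
\]
Thus sequences of bounded energy are bounded in $H^1(\Sigma)$, and their weak limits lie in $H_g$ by Step 2.

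Now fix a small $\e$. The quadratic form of the elastic and anchoring terms in \eqref{Fe} is $(1+O(\e))\B_\e[W]+O(\e)\|\nabla_\e W\|^2$. By Lemma \ref{l:garding} it becomes nonnegative, hence convex, after we add $C\|W\|^2$. It is finite and continuous on a closed subspace of $\mathcal C_0$. Therefore $F_\e$ is weakly lower semicontinuous and has a minimizer. The remaining assertions of (ii) are standard consequences of $\Gamma$-convergence and compactness \cite[Chapter 7]{DalMaso}.

\medskip\noindent\emph{Step 4. Necessity.}
Let $Q\in H_g$, let $W_\e$ be given by Lemma \ref{l:test}, and let $\lambda>0$. Put $Q_\e=Q\pm\lambda W_\e$, with the sign chosen so that $\mathcal L_\e[Q;\pm W_\e]\le0$. By \eqref{expand} and \eqref{compare},
\begin{equation}\label{upper}
F_\e[Q_\e]\le C+\lambda^2\big(\B_\e[W_\e]+C\e\big)+C\lambda^4\|W_\e\|_{L^\infty}^4,
\end{equation}
where $C$ depends only on $Q$ and the data of the problem.

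Suppose that $\theta<0$. By Lemma \ref{l:theta}(b),(c) and Lemma \ref{l:test}, we can arrange that $\B_\e[W_\e]\le\theta/2$ for small $\e$. If $\lambda$ is fixed, then $Q_\e\wto Q$ and $\limsup F_\e[Q_\e]\le C+\lambda^2\theta/2$. If $\lambda=\lambda_0\e^{-2}$ with $\lambda_0$ small, then \eqref{upper} gives $F_\e[Q_\e]\le-b\e^{-4}$. This proves (iv).

Suppose that $\theta\le0$. We claim that there is $b_1>0$ with the following property: for every small $\eta>0$ there are normalized modes with $\inf k_\e>0$ such that, for small $\e$,
\[
E_{k_\e}[q_\e]\le\eta,\qquad k_\e^2\int|q_\e|^2\ge b_1 .
\]
If $\zeta>-\frac32$, modes that satisfy the first inequality exist by Lemma \ref{l:theta}(b),(c). They also satisfy the second, since \eqref{normal} gives $E_k[q]\ge b_0-(b_0+C)k^2\int|q|^2$. If $\zeta\le-\frac32$, we use \eqref{LHmode} with $k$ large. This proves the claim.

Now apply Lemma \ref{l:test} and take $\lambda=\eta^{-1/2}$ in \eqref{upper}. We obtain
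\[
\limsup F_\e[Q_\e]\le C+2,\qquad\liminf\|\nabla_\M Q_\e\|\ge\sqrt{b_1/(2\eta)}-C .
\]
Letting $\eta\to0$ slowly with $\e$ proves (iii).

Finally, let $\zeta=-\frac32$ and $Y=\nu\otimes\nu-\frac13I$, so that $f_e(Y\otimes\nu)=0$. Take $Q=Q^*+\chi(x)\varphi(t)Y$, where $Q^*\in H_g$, $\varphi=1-t^2$, and $\chi\not\equiv0$ is a $C^1$ function that vanishes on $\partial\M$. The anchoring energy is that of $Q^*$, and the term of order $\e^{-2}$ in the elastic energy vanishes. Hence
\[
F_\e[Q]=\frac1\e\int_\Sigma\chi\varphi'\,f_e'\big(\nabla_\M Q^*+\varphi\nabla_\M(\chi Y)\big)\cdot(Y\otimes\nu)+O(1).
\]
The integral is zero because $f_e'$ is linear and $\int\varphi'\,dt=\int\varphi\varphi'\,dt=0$. This proves (v).
\end{proof}

\begin{remark}
By \eqref{strong} and the Poincar\'e inequality in $t$, a convergent sequence of minimizers satisfies
\[
Q_\e=\frac12\int_{-1}^1Q_\e\,dt+\e t\bar G+o(\e)\quad\text{in }L^2(\Sigma).
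\]
This is a precise form of the expansion suggested in \cite[Remark 3.2]{GMS2}. Strong convergence was shown there for $M_2=M_3=0$.
\end{remark}

\section{Expression for the limiting energy $f_e^0$}\label{s:f0}
At each point of $\M$ we split $\A$ into the orthogonal subspaces
\[
\A_0=\R Y,\qquad\A_1=\{\nu\otimes v+v\otimes\nu:v\perp\nu\},\qquad\A_2=\{G\in\A:G\nu=0\},
\]
where again $Y=\nu\otimes\nu-\frac13I$. Let $\Pi_n$ be the orthogonal projection of the $3\times3$ matrices onto $\A_n$. For $D=\nabla_\M Q$ we write $(\dvr_\M Q)_i=D_{ijj}$ and $K_{ij}=D_{ilj}\nu_l$.

\begin{lemma}\label{l:f0}
If $\zeta>-\frac32$, then
\begin{multline*}
f_e^0(\nabla_\M Q,\nu)=f_e(\nabla_\M Q)-\frac{(2M_2-M_3)^2}{4(3+2\zeta+4a)}(\nu\cdot\dvr_\M Q)^2\\
-\frac{|M_2P\dvr_\M Q+M_3K^T\nu|^2}{2(2+\zeta+2c)}-\frac{M_3^2}2|\Pi_2K|^2,
\end{multline*}
where a term with an infinite denominator is zero.
\end{lemma}

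\begin{proof}
Put $U=M_2\dvr_\M Q\otimes\nu+M_3K$ and $G_n=\Pi_nG$. We have $G_\nu^2=\frac23|G_0|^2$, $|G_\tau|^2=\frac12|G_1|^2$ and $|G\nu|^2=G_\nu^2+|G_\tau|^2$. So the expression minimized in \eqref{fe0} equals
\[
f_e(D)+\sum_{n=0}^2\Big(\Pi_nU\cdot G_n+\frac{\lambda_n}2|G_n|^2\Big),\qquad
\lambda_0=1+\frac{2\zeta+4a}3,\quad\lambda_1=1+\frac\zeta2+c,\quad\lambda_2=1 .
\]
Hence $\bar G=-\sum\Pi_nU/\lambda_n$, and the minimum is $f_e(D)-\sum|\Pi_nU|^2/(2\lambda_n)$. Since $K\nu=0$ and $\tr K=\nu\cdot\dvr_\M Q$, we find $\Pi_2U=M_3\Pi_2K$ and
\[
|\Pi_0U|^2=\tfrac16(2M_2-M_3)^2(\nu\cdot\dvr_\M Q)^2,\qquad|\Pi_1U|^2=\tfrac12|M_2P\dvr_\M Q+M_3K^T\nu|^2 .\qedhere
\]
\end{proof}

For $a=c=M_3=0$ this agrees with \cite[Lemma 4.1]{GMS2}. The anchoring therefore acts on two scales. At order $\e$ it contributes a potential, which becomes a constraint for larger coefficients. At order $1/\e$ it starts to suppress the normal derivative of $Q\nu$, and this changes the elastic constants of the surface.

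\section{The optimal range of elastic constants}\label{s:range}
We now compute the sign of $\theta$. By Lemma \ref{l:theta}(a), it is enough to find the set $\{\theta\ge0\}$ in the half-plane $\zeta>-\frac32$, since $\RR$ is its interior. In this half-plane set
\[
\sigma=\frac\zeta{2+\zeta},\qquad\kappa=6+2\sigma=\frac{4(3+2\zeta)}{2+\zeta}>0,\qquad\mu_1=2+M_3,\qquad\mu_2=2+2M_3 .
\]
For $k>0$ and either choice of sign, set
\[
u=k(\coth k)^{\pm1},\qquad s=\pm\frac{2k}{\sinh2k},\qquad r=\frac12+\Big(u-\frac12\Big)s,\qquad\omega=\frac1{2+\zeta}+\frac{r\sigma^2}\kappa,
\]
and
\begin{align}
\Lambda_1&=\mu_1^2\Big(\frac{1+s}{2(2+\zeta)}+\frac{1-s}4\Big)-2\mu_1,\label{L1}\\
\Lambda_2&=\omega\mu_2^2-2\mu_2-\frac{(\omega\mu_2+s\sigma\mu_2/\kappa-1)^2}{\omega+(1+2s\sigma)/\kappa+k^2/(2au)}.\label{L2}
\end{align}
For $a=0$ the fraction in \eqref{L2} is zero, and for $a=\infty$ the term $k^2/(2au)$ is zero. We shall see that
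\begin{equation}\label{rs}
s^2\le r\le1,
\end{equation}
so the denominator in \eqref{L2} is at least $1/(2+\zeta)$.

\begin{theorem}\label{t:range}
Let $\zeta>-\frac32$ and $a,c\in[0,\infty]$. Then $\theta(a,c)\ge0$ if and only if
\[
c\ge c_*(a):=\frac12\sup_{k>0,\ \pm}\ u\max\{\Lambda_1,\Lambda_2\}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1. Splitting the form.} Every mode can be written as
\[
q=\begin{pmatrix}p_2-\phi&p_1&iz_2\\p_1&2\phi&iz_1\\iz_2&iz_1&-p_2-\phi\end{pmatrix}.
\]
Let $d_j=kp_j+z_j'$ and $w_j=kz_j+p_j'$. For $D=ikq\otimes e_1+q'\otimes e_3$ we compute
\begin{align*}
|D|^2&=\sum_{j=1}^2\Big(2|d_j|^2+2|w_j|^2-4k\re(p_j\bar z_j)'\Big)+6\big(k^2|\phi|^2+|\phi'|^2\big),\\
D_{ijj}\bar D_{ill}&=|d_1|^2+|d_2-k\phi|^2+|w_2+\phi'|^2,\\
D_{ijl}\bar D_{ilj}&=D_{ijj}\bar D_{ill}-2k\re(p_1\bar z_1+2p_2\bar z_2)' .
\end{align*}
The coefficients are real, so it suffices to consider real $p_j,z_j,\phi$. The form $E_k$ is invariant under $t\to-t$ combined with $z_j\to-z_j$. It therefore splits over two classes. In the class $+$, the functions $p_j,\phi$ are even and $z_j$ are odd. In the class $-$, the parities are reversed. In each class we work on half of the interval, where the only restriction is that the odd functions vanish at $0$.

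Use the variable $y=kt\in(0,k)$, and from now on write $d_j=p_j+z_j'$ and $w_j=z_j+p_j'$, with derivatives in $y$. Put $\tilde d=d_2-\sigma\phi$ and $\tilde w=w_2+\sigma\phi'$. Completing squares gives $E_k=k(\mathcal J_1+\mathcal J_2)$, where
\begin{align*}
\mathcal J_1&=\int_0^k\big((2+\zeta)d_1^2+2w_1^2\big)-2\mu_1p_1(k)z_1(k)+\frac{2c}kz_1(k)^2,\\
\mathcal J_2&=\int_0^k\big((2+\zeta)(\tilde d^2+\tilde w^2)+\kappa(\phi^2+\phi'^2)\big)-2\mu_2p_2(k)z_2(k)\\
&\qquad+\frac{2a}k\big(p_2(k)+\phi(k)\big)^2+\frac{2c}kz_2(k)^2 .
\end{align*}
The two forms involve different unknowns, and $\mathcal J_j\ge0$ when $z_j(k)=0$. This proves the theorem for $c=\infty$. For $c<\infty$ it remains to show that
\begin{equation}\label{goal}
\min\{k\mathcal J_j:z_j(k)=1\}=2c-u\Lambda_j,\qquad j=1,2 .
\end{equation}

\emph{Step 2. The form $\mathcal J_1$.} Let $(\cc,\sn)=(\cosh y,\sinh y)$ in the class $+$, and $(\cc,\sn)=(\sinh y,\cosh y)$ in the class $-$. Put $\CC=\cc(k)$ and $\SN=\sn(k)$. Then $\cc'=\sn$, $\sn'=\cc$, $\cc^2-\sn^2=\pm1$, and
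\[
u=\frac{k\CC}\SN,\qquad s=\pm\frac k{\SN\CC},\qquad\int_0^k\cc^2=\frac{1+s}2\SN\CC,\qquad\int_0^k\sn^2=\frac{1-s}2\SN\CC .
\]
In each class, the solutions of $p+z'=z+p'=0$ are the multiples of $(\cc,-\sn)$, and $\SN\ne0$. So for any $d,w\in L^2(0,k)$ there is exactly one pair $(p,z)$ in the class with $p+z'=d$, $z+p'=w$ and $z(k)=1$. Integrating $(p\sn+z\cc)'=d\cc+w\sn$ gives
\begin{equation}\label{pk}
p(k)=\frac1\SN\Big(\int_0^k(d\cc+w\sn)-\CC\Big).
\end{equation}
We insert this in $\mathcal J_1$ and minimize pointwise in $d_1,w_1$. The result is
\[
\min\mathcal J_1=\frac{2c}k+2\mu_1\frac\CC\SN-\frac{\mu_1^2}{\SN^2}\int_0^k\Big(\frac{\cc^2}{2+\zeta}+\frac{\sn^2}2\Big),
\]
which is \eqref{goal} for $j=1$.

\emph{Step 3. The form $\mathcal J_2$.} Give the functions $\phi$ of the class the norm $(\int_0^k\phi^2+\phi'^2)^{1/2}$, and consider the linear functionals
\[
\ell_0(\phi)=\phi(k),\qquad\ell_1(\phi)=\int_0^k(\phi\cc-\phi'\sn).
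\]
The first is represented by $\cc/\SN$. The second is represented by $\psi=u\cc-y\sn$, because $\psi'+\sn=u\sn-y\cc$ vanishes at $k$, has derivative $\psi-\cc$, and vanishes at $0$ in the class $+$. Evaluating the functionals on these representatives, we find
\begin{equation}\label{gram}
\|\ell_0\|^2=\frac\CC\SN,\qquad\langle\ell_0,\ell_1\rangle=\pm\frac k\SN=s\CC,\qquad\|\ell_1\|^2=\pm uk+\int_0^k\sn^2=r\SN\CC .
\end{equation}
The Cauchy--Schwarz inequality gives $\langle\ell_0,\ell_1\rangle^2\le\|\ell_0\|^2\|\ell_1\|^2$ and $\|\ell_1\|^2\le\int(\cc^2+\sn^2)=\SN\CC$. These are the two inequalities in \eqref{rs}.

Take $\tilde d,\tilde w,\phi$ as the independent unknowns. By \eqref{pk},
\[
p_2(k)=\frac1\SN\Big(\int_0^k(\tilde d\cc+\tilde w\sn)+\sigma\ell_1(\phi)-\CC\Big).
\]
For $X=p_2(k)+\phi(k)$ write $\frac{2a}kX^2=\sup_\lambda\big(2\lambda X-\frac{k\lambda^2}{2a}\big)$, where only $\lambda=0$ is allowed if $a=0$. The resulting functional is quadratic, coercive and convex in the unknowns, and it is concave in $\lambda$. So we may minimize first. With $\xi=\mu_2-\lambda$, the minimum for fixed $\lambda$ is
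\[
\frac{2c}k+2\xi\frac\CC\SN-\frac{\xi^2}{2+\zeta}\frac\CC\SN-\frac1\kappa\Big\|\frac{\sigma\xi}\SN\ell_1-\lambda\ell_0\Big\|^2-\frac{k\lambda^2}{2a}.
\]
By \eqref{gram}, we conclude that
\[
\min k\mathcal J_2=2c-u\min_{\xi+\lambda=\mu_2}\Big\{\omega\xi^2-2\xi+\frac{\lambda^2-2s\sigma\xi\lambda}\kappa+\frac{k^2\lambda^2}{2au}\Big\}.
\]
The last minimum equals \eqref{L2}. This proves \eqref{goal} for $j=2$.
\end{proof}

\section{Analysis of the non-critical anchoring regimes}\label{s:regimes}
We conclude with the regimes in which $a,c\in\{0,\infty^-,\infty\}$. They include all power laws $\alpha_\e=\e^{-p}$, $\gamma_\e=\e^{-p'}$ with $p,p'\ne1$, as well as strong anchoring. Here the supremum in Theorem \ref{t:range} can be eliminated. Let
\[
m_0=\frac{6+7\zeta}{6+\zeta},\qquad m_1=\frac{8+6\zeta}{4+\zeta},\qquad m_2=\frac{24+40\zeta+15\zeta^2}{24+16\zeta+\zeta^2}.
\]

\begin{theorem}\label{t:table}
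The set $\RR(a,c)$ is given by $\zeta>-\frac32$ together with the following conditions.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|l}
&a&c&\text{conditions}\\\hline
(1)&0&0&-1<M_3<\min\{2,m_0\}\\
(2)&\infty^-&0&-1<M_3<\min\{2,\,2+2\zeta,\,m_2\}\\
(3)&\infty&0&|M_3|<2,\quad M_3<2+2\zeta,\quad M_3^2<4+2\zeta\\
(4)&\text{finite or }\infty^-&\infty^-&-1<M_3<\min\{m_1,m_2\}\\
(5)&\infty&\infty^-&-2<M_3<m_1,\quad(1+M_3)(M_3-m_2)<\dfrac{8(3+2\zeta)^2}{24+16\zeta+\zeta^2}\\
(6)&\text{arbitrary}&\infty&\text{none}
\end{array}
\]
\end{theorem}

\begin{proof}
Case (6) is immediate from Theorem \ref{t:range}. For the other cases note that
\[
\omega=\frac{4(3+2\zeta)+r\zeta^2}{4(2+\zeta)(3+2\zeta)},\qquad\frac1\omega\Big|_{r=1}=1+m_0,\qquad\frac1\omega\Big|_{r=1/2}=1+m_2,
\]
and that $\omega\mu_2^2-2\mu_2\le0$ exactly when $0\le1+M_3\le1/\omega$. As $k\to0$ we have $(r,s)\to(1,\pm1)$. As $k\to\infty$ we have $u/k\to1$, and $(r,s)\to(\frac12,0)$ exponentially fast. For $a=\infty$, clearing the denominator in \eqref{L2} gives
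\begin{equation}\label{Delta}
\Lambda_2=\frac{\Delta(r,s)}{\kappa\omega+1+2s\sigma},\qquad\Delta(r,s):=\omega\mu_2^2-2\mu_2-\frac{(\kappa+s\sigma\mu_2)^2}\kappa .
\end{equation}
The denominator here lies between two positive constants independent of $k$.

\emph{Case (1).} The function $\Lambda_1$ is affine in $s$, and $|s|<1$. So $\Lambda_1\le0$ for all $k$ and both signs exactly when this holds at $s=\pm1$, that is, when
\begin{equation}\label{block1}
|M_3|\le2,\qquad M_3\le2+2\zeta .
\end{equation}
For $a=0$ we have $\Lambda_2=\omega\mu_2^2-2\mu_2$. Since $\sup r=1$, this is always nonpositive exactly when $-1\le M_3\le m_0$. Finally, $2+2\zeta-m_0=(3+2\zeta)(2+\zeta)/(6+\zeta)>0$. Taking the interior gives (1).

\emph{Case (3).} Condition \eqref{block1} is again necessary. A direct calculation gives
\[
\Delta(1,1)=\frac{4(2+M_3)(M_3-2-2\zeta)}{2+\zeta},\qquad\Delta(1,-1)=\frac{4(M_3^2-4-2\zeta)}{2+\zeta},
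\]
so $M_3^2\le4+2\zeta$ is necessary as well. Conversely, assume these conditions. We claim that $|\sigma\mu_2|\le\kappa$, or equivalently that $|\zeta|\,|1+M_3|\le2(3+2\zeta)$. If $\zeta\ge0$, this follows from $|1+M_3|\le3$. If $\zeta<0$, it follows from $|\zeta|<\frac32$ and
\[
1+M_3\le3+2\zeta,\qquad-(1+M_3)\le\sqrt{4+2\zeta}-1\le3+2\zeta .
\]
The claim gives $(\kappa+s\sigma\mu_2)^2\ge(\kappa-|\sigma\mu_2|)^2$. Since $r\le1$, we obtain
\begin{equation}\label{Dmax}
\Delta(r,s)\le\max\{\Delta(1,1),\Delta(1,-1)\}\le0 .
\end{equation}
This proves (3).

\emph{Cases (4) and (5).} For $a\in[0,\infty]$ and within the half-plane $\zeta>-\frac32$, Theorem \ref{t:range} gives
\[
\RR(a,\infty^-)\subset\{c_*(a)<\infty\}\subset\overline{\RR(a,\infty^-)}.
\]
So $\RR(a,\infty^-)$ is the interior of the middle set. The functions $u\Lambda_j$ are bounded for bounded $k$, and $\Lambda_j$ differs from its limit as $k\to\infty$ by $O(1/k)$. Hence $c_*(a)<\infty$ exactly when both limits are nonpositive. For $\Lambda_1$ this means $-2\le M_3\le m_1$. For $\Lambda_2$ it means $-1\le M_3\le m_2$ if $a<\infty$, and $\Delta(\frac12,0)\le0$ if $a=\infty$. Since
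\[
\Delta(\tfrac12,0)=\frac{4(1+M_3)(M_3-m_2)}{1+m_2}-\kappa,\qquad\frac{\kappa(1+m_2)}4=\frac{8(3+2\zeta)^2}{24+16\zeta+\zeta^2},
\]
we obtain (5), and (4) for finite $a$. The set in (4) does not depend on $a$, so it is also $\RR(\infty^-,\infty^-)$.

\emph{Case (2).} By monotonicity, $\RR(\infty^-,0)$ lies in the intersection of the sets (3) and (4), and hence in the set (2). Conversely, let $M$ belong to the set (2). Then \eqref{block1} holds, so $\Lambda_1\le0$. Also $M_3^2<4+2\zeta$: for $M_3\ge0$ we have $M_3^2<M_3+2<4+2\zeta$, and for $M_3<0$ we have $M_3^2<1$. Thus both $\Delta(1,1)$ and $\Delta(1,-1)$ are negative. By \eqref{Delta} and \eqref{Dmax}, there is $b>0$ such that $\Lambda_2\le-b$ for all $k$ when $a=\infty$. For finite $a>0$, \eqref{L2} and the bound $k^2/u\le1+k$ then give
\[
\Lambda_2\le-b+\frac{C(1+k)}a .
\]
On the other hand, $-1<M_3<m_2$ implies that $\Lambda_2\le\omega\mu_2^2-2\mu_2<0$ for all $k$ beyond some $k_1$ independent of $a$. So $\Lambda_2\le0$ for all $k$ once $a$ is large, and $\theta(\infty^-,0)\ge0$. Since the set (2) is open, it lies in $\RR(\infty^-,0)$.
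\end{proof}

\begin{remark}
Solving the conditions (1) for $M_2$ gives \eqref{sharp}. The lower bound for $M_2$ in \eqref{longa} exceeds the one in \eqref{sharp} by
\[
\frac{9(2-M_3)(1+M_3)}{10(7-M_3)}>0 .
\]
By monotonicity, every set $\RR(a,c)$ is therefore strictly larger than \eqref{longa}. The reason for the gain is that the gradient of a single mode involves only two directions. Indeed, testing with $q=-iG_1/k+tG_2$ for $G_1,G_2\in\A$ and letting $k\to0$ shows that $\theta(0,0)$ is the minimum of $f_e(D)/|D|^2$ over gradients $D=G_1\otimes e_1+G_2\otimes e_3$. In particular, for fields that depend on two variables, \eqref{longa} is sufficient for pointwise coercivity but is not necessary.
\end{remark}

\begin{remark}
Strong anchoring is not the limit of weak anchoring. Take $M_2=-M_3$ and $|M_3|>1$, with any finite $\alpha_\e$. For $\gamma_\e=\infty$ the thin film limit is $F_0$, by (6). For any finite $\gamma_\e$, however large, (4) and monotonicity show that $\inf F_\e\to-\infty$.
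\end{remark}

\begin{remark}
When $0<c<\infty$, the threshold can be set by a wavelength comparable to the thickness. Take $M_2=M_3=3$. Then $m_0=4$, so $\Lambda_2<0$ for every $a$, while $\Lambda_1=-\frac5{16}(7+15s)$. Therefore
\[
c_*(a)=\frac5{32}\max_{k>0}\Big(\frac{15k^2}{\cosh^2k}-7k\tanh k\Big)>0 .
\]
Numerically, $c_*\approx0.27$, and the maximum occurs near $k=0.7$. For $0<c<c_*$ all sufficiently long waves have nonnegative energy, and yet $\inf F_\e\to-\infty$. An expansion in long waves does not detect this instability.
\end{remark}

\appendix
\section{Appendix: Proofs of Lemmas \ref{l:garding} and \ref{l:test}}
Fix a small $\eta>0$. Every point of $\M$ has a neighborhood with a $C^2$ parametrization $\Psi:\mathcal U\to\M$ and a $C^1$ frame $\mathsf R:\mathcal U\to SO(3)$ such that
\[
\mathsf Re_3=\nu\circ\Psi,\qquad|\partial_j\Psi-\mathsf Re_j|\le\eta\quad(j=1,2).
\]
Here $\mathcal U$ is open in the plane, or relatively open in a closed half-plane. To obtain such a chart, make $\partial_1\Psi,\partial_2\Psi,\nu$ a positive orthonormal frame at the given point by a linear change of variables, apply the Gram--Schmidt process, and shrink $\mathcal U$.

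Let $W\in\mathcal C_0$ have compact support in $\Psi(\mathcal U)\times[-1,1]$, and set
\[
V(y,t)=\mathsf R(y)^TW(\Psi(y),t)\,\mathsf R(y).
\]
Since $W$ vanishes on the lateral boundary, the extension of $V$ by zero belongs to $H^1(\R^2\times(-1,1);\A)$. Put $\nabla_\e V=\nabla_yV+\e^{-1}\partial_tV\otimes e_3$, and let $\B_\e^0$ be the form $\B_\e$ for the flat surface $\R^2$.

The components of $\nabla_\e W$ in the frame $\mathsf R$ differ from those of $\nabla_\e V$ by at most $C\eta|\nabla_yV|+C_\eta|V|$. The area element is $1+O(\eta)$. Most importantly, the identities $W_\nu=V_{33}$ and $|W_\tau|^2=V_{13}^2+V_{23}^2$ are exact, so the large anchoring coefficients multiply no additive error. By the rotational invariance of $f_e$ and Young's inequality,
\begin{equation}\label{flat}
\begin{aligned}
\B_\e[W]&=(1+O(\eta))\,\B_\e^0[V]+O(\eta)\|\nabla_\e V\|^2+O(C_\eta)\|V\|^2,\\
\|\nabla_\e W\|^2&=(1+O(\eta))\|\nabla_\e V\|^2+O(C_\eta)\|V\|^2,\\
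\|\nabla_\M W\|^2&=(1+O(\eta))\|\nabla_yV\|^2+O(C_\eta)\|V\|^2 .
\end{aligned}
\end{equation}
The norms of $V$ are taken over $\R^2\times(-1,1)$. All constants are independent of $\e$, $a_\e$ and $c_\e$, and those in $O(\eta)$ do not depend on the chart.

\begin{proof}[Proof of Lemma \ref{l:garding}]
Let $\hat V(\xi,t)$ be the unitary Fourier transform of $V$ in $y$. Let $q_\xi$ be $\hat V(\xi,\cdot)$ conjugated by the rotation about $e_3$ that takes $\xi/|\xi|$ to $e_1$. Plancherel's theorem gives
\[
\B_\e^0[V]=\frac1{\e^2}\int_{\R^2}E_{\e|\xi|}[q_\xi]\,d\xi\ge\frac{\theta(a_\e,c_\e)}{\e^2}\int_{\R^2}N_{\e|\xi|}[q_\xi]\,d\xi=\theta(a_\e,c_\e)\|\nabla_\e V\|^2 .
\]
Since $\theta$ is bounded, \eqref{flat} proves the lemma, with $C\eta$ in place of $\eta$, for fields supported in one chart.

For a general $W$, cover $\M$ by finitely many charts, and choose $C^1$ functions $\chi_j$ on $\M$, supported in these charts, with $\sum\chi_j^2=1$. Then $\sum\chi_j\nabla_\M\chi_j=0$, so that
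\begin{align*}
\sum_j\B_\e[\chi_jW]&=\B_\e[W]+\sum_j\int_\Sigma f_e(W\otimes\nabla_\M\chi_j),\\
\sum_j\|\nabla_\e(\chi_jW)\|^2&=\|\nabla_\e W\|^2+\sum_j\|W\otimes\nabla_\M\chi_j\|^2 .
\end{align*}
The last term in each line is at most $C_\eta\|W\|^2$ in absolute value. Summing the local inequalities and renaming $\eta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:test}]
Take a chart around an interior point and a function $\chi\in C_c^\infty(\mathcal U)$ with $\int\chi^2=2$. Let $W_\e$ be the field that corresponds to
\[
V_\e(y,t)=\e\,\chi(y)\re\big(q_\e(t)e^{ik_\e y_1/\e}\big).
\]
The functions $q_\e$ are bounded in $H^1(-1,1)$, because $\inf k_\e>0$. Hence $\|W_\e\|_{L^\infty}=O(\e)$, and
\[
\nabla_\e V_\e=\chi\re\big((ik_\e q_\e\otimes e_1+q_\e'\otimes e_3)e^{ik_\e y_1/\e}\big)+O(\e)\quad\text{in }L^2 .
\]
It follows that
\[
\B_\e^0[V_\e]=E_{k_\e}[q_\e]+\re\Big(b_\e\int\chi^2e^{2ik_\e y_1/\e}\,dy\Big)+O(\e)
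\]
for some complex numbers $b_\e$. These numbers are bounded, since $N_{k_\e}[q_\e]=1$ and the anchoring part of $E_{k_\e}[q_\e]$ is at most $1+C$. As $k_\e/\e\to\infty$, the Riemann--Lebesgue lemma gives $\B_\e^0[V_\e]=E_{k_\e}[q_\e]+o(1)$. In the same way,
\[
\|\nabla_\e V_\e\|^2=1+o(1),\qquad\|\nabla_yV_\e\|^2=k_\e^2\int|q_\e|^2+o(1).
\]
The lemma now follows from \eqref{flat}, after renaming $\eta$.
\end{proof}

\end{document}
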